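# Anonymity as Mediation: Informal Elections Can Aggregate Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an informal election, senders with noisy signals each cast one anonymous, nonbinding ballot, and a receiver who sees the tally chooses a policy. Known results say that information is not aggregated if the conflict of interest is large, or if the two sides disagree in even one state. Those results concern symmetric or monotone behavior. We show that without these restrictions the conclusion is reversed. Take any finite state space, generic signals, and any preferences under which the senders agree with the receiver in at least one state. The game with $N$ senders and $K$ messages then has an equilibrium in which the receiver's error probability is exponentially small in $\min\{N,K\}$. It uses no mediator, commitment, correlation device, or second round. If the two sides agree on each policy in some state and ballots are counted by precinct, a fixed number of messages suffices and no off-path beliefs are involved.

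## 1 Introduction

Polls, petitions, and advisory shareholder votes collect dispersed information for someone who remains free to use it as she likes. For binding elections, the Condorcet jury theorem says that a large electorate reaches the full-information decision (Feddersen and Pesendorfer, 1997). Is there such a theorem for nonbinding ones?

The existing answers are largely negative. With two states, Levit and Malenko (2011) and Battaglini (2017) show that communication unravels once the two sides' thresholds of doubt are far enough apart. Chen (2025) adds a third state in which they want opposite policies. However unlikely that state is, the receiver's error stays bounded away from zero in all symmetric monotone equilibria, with any fixed finite message space. Chen recovers efficiency by adding a mediator who can commit.

Our main finding is that the receiver does not need the mediator. In the same one-shot game, with enough messages, she approaches her first-best outcome at an exponential rate. For generic signals it is enough that the senders agree with her in one state. They may disagree in all the others, and they may want the same policy regardless of the state (Theorem 1).

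The result rests on anonymity. If senders use the same message to mean different things, the tally no longer reveals how many of them reported good news. Their reports cancel in the expected counts, and the receiver learns from the fluctuations instead. Stronger evidence then need not make two states easier to tell apart. We arrange senders in *rings* for which the statistical distance between the two hardest states has a positive local minimum. Because the minimum is positive, many rings reveal the right policy. Because it is a minimum, one sender's report has no leading-order effect on the decision, which neutralizes his bias. A fixed-point argument turns this into an exact equilibrium.

In that equilibrium, off-path beliefs keep a sender from using messages assigned to others. Our second result avoids such beliefs. Suppose each policy is favored by everyone in some state, as in the three papers above. If tallies are published by precinct, information is aggregated in an equilibrium in which every tally has positive probability (Theorem 2). With two states, three messages and three voters per precinct suffice for any gap between the thresholds of doubt.

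This paper belongs to the literature on advice from many imperfectly informed senders, which also includes Wolinsky (2002), Morgan and Stocken (2008), and Ekmekci and Lauermann (2024). Gradwohl and Feddersen (2018) and Wong, Yang, and Zhao (2024) study committees whose individual votes are observed. The former show that such transparency can destroy all useful communication. Gerardi, McLean, and Postlewaite (2009) approach the first best when the receiver can commit. Kattwinkel and Winter (2024) and Best et al. (2025) characterize optimal mechanisms under commitment. Forges (1990) replaces a mediator by a conversation among the players, whereas our senders never talk to each other.

We borrow two ideas. The use of Chernoff information to identify the dominant pivotal event follows Chen (2025). The observation that anonymous messages can conceal individual inputs while revealing a sum comes from Ishai et al. (2006), whose summation protocol has each party send several messages.

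## 2 Model

### 2.1 Setting

The state $\theta$ lies in a finite set $\Theta$ and has a full-support prior $q$. A receiver (she) chooses between a proposal and the status quo. The status quo gives everyone zero. The proposal gives her $U_R(\theta)\neq0$ and gives each of $N$ senders (he) $U_S(\theta)\ne0$. We assume that $U_R$ takes both signs.

Conditional on $\theta$, the senders observe independent signals from a full-support distribution $p_\theta$ on a finite set $S$, with $|S|\ge2$. They simultaneously choose from a common set of $K$ messages. The receiver sees only the *tally*, the number of times each message was sent. This is the game of Chen (2025, Section 7), with no order imposed on states or signals.

A *perfect Bayesian equilibrium* requires sequential rationality and Bayes' rule on the path. A *sequential equilibrium* also requires beliefs to be limits of beliefs derived from fully mixed strategies. Different senders may use different strategies.

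### 2.2 Agreement and Disagreement

Let $e_\theta$ be the probability that in state $\theta$ the receiver chooses the policy she likes less in that state. Her error costs each sender
$$c_\theta:=U_S(\theta)\operatorname{sgn}U_R(\theta).$$
A sender with signal $s$ therefore minimizes $\sum_\theta q_\theta p_\theta(s)c_\theta e_\theta$.

We call $\theta$ an *agreement state* if $c_\theta>0$ and a *disagreement state* if $c_\theta<0$. Two states are *opposed* if the receiver prefers different policies in them.

### 2.3 Regular Pairs

A *test* is a vector $x\in[0,1]^S$, and we write $f_\theta=x\cdot p_\theta$. Fix opposed states $\alpha,\beta$. A test is *balanced* if it maximizes $f_\beta-f_\alpha$ subject to $f_\alpha+f_\beta=1$.

A vector $(t_\theta)$ *isolates* the pair if no other two opposed states have coordinates at equal distance from $(t_\alpha+t_\beta)/2$.

**Definition 1.** The opposed pair $(\alpha,\beta)$ is **regular** if

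1. the ratio $p_\beta/p_\alpha$ has a unique maximizer $s^*$, and $(p_\theta(s^*))_\theta$ isolates the pair;
2. $(f_\theta)_\theta$ isolates the pair for every balanced test.

Regularity places no restriction on the senders' preferences.

**Lemma 1.**

*(a) For an open set of signal structures $(p_\theta)$ of full Lebesgue measure, every opposed pair is regular.*

*(b) Suppose states and signals are ordered, signals have the strict monotone likelihood ratio property, and $U_R$ changes sign once. Then an extreme state and the nearest state opposed to it form a regular pair, in either order.*

Lemmas 1–4 are proved in the appendix.

## 3 Information Aggregation

**Theorem 1.** *Let $(\alpha,\beta)$ be regular and let $\alpha$ be an agreement state. There is a constant $A>0$ such that, for all $N$ and $K$, the game has a perfect Bayesian equilibrium with*
$$\max_\theta e_\theta\le A\exp\left(-\min\{N,K\}/A\right).$$
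*If $\beta$ is a disagreement state, the equilibrium can be taken to be sequential.*

For generic signals, then, one agreement state suffices. If there is also a disagreement state, the equilibrium is sequential. Indeed, take one state of each kind. If they are not opposed, a state opposed to both can replace one of them.

When $K\ge N$, the exponential order cannot be improved, even by observing all the signals.

For the second result, divide the senders into $R$ precincts of equal size, and let the receiver see the tally of each precinct.

**Theorem 2.** *Let $(\alpha,\beta)$ be a regular pair of agreement states. There are an integer $k$ and a constant $A>0$ with the following property. With $k$ messages and $R$ precincts of $k$ senders, for all large $R$, there is an equilibrium in which every list of precinct tallies has positive probability and*
$$\max_\theta e_\theta\le Ae^{-R/A}.$$
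*If there are only two states, $k=3$ works.*

Both theorems cover Chen's three-state model for all parameter values. By Lemma 1(b), Theorem 1 applies to the low and medium states, and Theorem 2 applies to the low and high states. In either equilibrium the receiver adopts the proposal in the medium state with probability tending to one, against the senders' wishes. The equilibria are asymmetric, so this does not contradict Chen's theorems.

## 4 Pivotal Incentives

Fix a regular pair $(\alpha,\beta)$. Both constructions use $R$ identical *blocks* of $B$ senders. After signal $s$, each sender reports $1$ with probability $x_s$ and reports $0$ otherwise. He translates his report into a message by a rule that depends on his position in the block.

If everyone reports $1$ independently with probability $f$, the block's tally $y$ has a law $P_f(y)$. It is polynomial in $f$, with the same finite support for all $f\in(0,1)$.

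In both constructions, certain relabelings of a block's messages permute its positions transitively. Call a receiver strategy $\psi$ *symmetric* if it is invariant under these relabelings and under permutations of blocks. Her symmetric best responses to $x$ form a nonempty compact convex set, with closed graph in $x$.

Under a symmetric $\psi$, all positions face the same problem. Let $G_\theta$ be $-q_\theta c_\theta$ times the change in $e_\theta$ when one sender reports $1$ rather than $0$. Reporting according to $x$ is optimal exactly when
$$x\in\arg\max_{x'\in[0,1]^S}g\cdot x',\qquad g:=\sum_\theta G_\theta p_\theta. \tag{1}$$

Define
$$M_\lambda(f,f')=\sum_yP_f(y)^{1-\lambda}P_{f'}(y)^\lambda,\qquad C(f,f')=-\min_{\lambda\in[0,1]}\log M_\lambda(f,f').$$
Thus $C$ is the Chernoff information. Where $P_f\ne P_{f'}$, the minimizing $\lambda$ is unique and interior, and both $\lambda$ and $C$ are smooth. Unless stated otherwise, we evaluate them at $(f_\alpha,f_\beta)$. Put
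$$\ell=\log\frac{P_{f_\beta}}{P_{f_\alpha}},\qquad \gamma=\frac{P_{f_\alpha}e^{\lambda\ell}}{M_\lambda},\qquad \varsigma^2=\operatorname{Var}_\gamma\ell,\qquad \varepsilon_R=\frac{e^{-RC}}{\varsigma\sqrt{2\pi R}}.$$

Let $\mathcal P$ consist of the pairs of distinct states, other than $\{\alpha,\beta\}$, that are opposed or contain $\alpha$ or $\beta$. Every third state is opposed to $\alpha$ or to $\beta$. Hence an isolating vector gives unequal distances for every pair in $\mathcal P$.

A compact set $X$ of tests is **admissible** if, throughout $X$, every $f_\theta$ lies in $(0,1)$, $C>0$, and
$$M_{1/2}(f_\theta,f_{\theta'})\le e^{-2C}\quad\text{for all }\{\theta,\theta'\}\in\mathcal P. \tag{2}$$
Condition (2) says that $\alpha$ and $\beta$ are by far the hardest states to tell apart. The next lemma shows that incentives are then governed by the gradient of $C$.

**Lemma 2.** *Let $X$ be admissible. The following hold uniformly on $X$ as $R\to\infty$.*

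*(a) Under any symmetric best response, $e_\alpha/\varepsilon_R$ and $e_\beta/\varepsilon_R$ are bounded above and away from zero, and*
$$G_\alpha=\frac{q_\alpha c_\alpha e_\alpha}{(1-\lambda)B}\big(\partial_1C+o(1)\big),\qquad G_\beta=\frac{q_\beta c_\beta e_\beta}{\lambda B}\big(\partial_2C+o(1)\big).$$
*For every other state, $e_\theta$ and $G_\theta$ are $o(\varepsilon_R)$.*

*(b) Suppose that, for each $x\in X$, two values of $\ell$ differ by an amount in $(0,\eta]$. Let the receiver use any best response to prior weights $\omega$ from a fixed compact set of positive vectors. Put $\kappa=\log\frac{\omega_\alpha|U_R(\alpha)|}{\omega_\beta|U_R(\beta)|}$. Then*
$$e_\alpha=\varepsilon_Re^{-\lambda\kappa}\Big(\frac1\lambda+O(\eta)+o(1)\Big),\qquad e_\beta=\varepsilon_Re^{(1-\lambda)\kappa}\Big(\frac1{1-\lambda}+O(\eta)+o(1)\Big),$$
*with an absolute constant in $O(\eta)$. All other errors are $o(\varepsilon_R)$.*

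## 5 Counting by Precinct

Number a precinct's senders and the messages from $1$ to $k$. Sender $i$ reports $1$ by sending message $i$. He reports $0$ by sending one of the other messages, chosen uniformly. With
$$\sigma=\frac{kf-1}{k-1},$$
he sends message $j$ with probability $(1-\sigma)/k+\sigma\mathbf 1\{j=i\}$.

For $k=3$, the ballots all differ with probability $(2+3\sigma^2+4\sigma^3)/9$, and all coincide with probability $(1-3\sigma^2+2\sigma^3)/9$. These frequencies identify $\sigma$, but have zero derivative at $\sigma=0$. So a sender has no influence in a state where $\sigma=0$, although the receiver can still recognize that state. Moving $\sigma$ toward zero in the state he cares more about offsets his bias.

Order the signals by decreasing $p_\beta/p_\alpha$. For $\tau\in(0,|S|)$, let the cutoff test $x(\tau)$ assign $\min\{1,\max\{0,\tau-j+1\}\}$ to the $j$th signal.

**Lemma 3.**

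*(a) If $k\ge3$ and $f\neq f'$ lie in $(0,1)$, then $C(f,f')>0$ and $\sigma\,\partial_1C+\sigma'\partial_2C>0$.*

*(b) There are $k\ge3$ and an interval $[\tau_-,\tau_+]$ whose cutoff tests form an admissible set and satisfy $\sigma_\alpha\le0\le\sigma_\beta$. Both partial derivatives of $C$ are nonpositive at $\tau_-$ and nonnegative at $\tau_+$. With two states one can take $k=3$, and with more states one can take $\tau_+<1$.*

*Proof of Theorem 2.* Take $k$ and the interval from Lemma 3, and let $R$ be large. Define the *marginal gain* as $g(s)$ for the signal at which $x(\tau)$ mixes. At integer $\tau$, allow any convex combination of the gains at the two adjacent signals.

As $\psi$ ranges over symmetric best responses, the marginal gains form a compact interval with closed graph in $\tau$. By Lemmas 2(a) and 3, they are negative at $\tau_-$ and positive at $\tau_+$. Hence some $(\tau,\psi)$ has marginal gain zero.

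By Lemma 3(a) and compactness, $\max\{-\partial_1C,\partial_2C\}$ is bounded below by a positive constant. So one of $-G_\alpha$ and $G_\beta$ is at least a positive constant times $\varepsilon_R$. Because the marginal gain is zero, both are. Now
$$\frac{g(s)}{p_\alpha(s)}=G_\alpha+G_\beta\frac{p_\beta(s)}{p_\alpha(s)}+o(\varepsilon_R).$$
With two states the last term is absent, so the cutoff test satisfies (1). With more states the marginal signal is $s^*$, and $g(s)<0$ for every other $s$, so (1) holds again.

By symmetry of $\psi$, sender $i$ is indifferent among the messages other than $i$. He therefore has no profitable deviation. Every message has positive probability for every sender, and Lemma 2(a) gives the error bound. ∎

## 6 A Single Tally

### 6.1 Rings

A *ring* has $n\ge3$ messages, indexed by $\mathbb Z/n\mathbb Z$, and $n$ groups of $D$ senders. A member of group $i$ reports $0$ by sending message $i$, and reports $1$ by sending message $i+1$. Different rings use different messages.

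If $T_i$ members of group $i$ report $1$, message $i$ receives $D-T_i+T_{i-1}$ ballots. The tally thus reveals $(T_1,\dots,T_n)$ exactly up to a common additive integer.

This ambiguity creates the local minimum we need. When $f+f'=1$, the laws $\operatorname{Bin}(D,f)$ and $\operatorname{Bin}(D,f')$ have the same variance. If $D(f'-f)$ is also an integer, the difference in means is hidden, and the leading difference is in skewness. Moving $(f,f')$ in any direction exposes either a difference in variance or a fractional difference in means.

Write $F(x)=(f_\alpha,f_\beta)$. Let $M'_\lambda$ be the analogue of $M_\lambda$ for a ring with one member of a given group removed.

**Lemma 4.** *For every $\eta>0$ there are $D$, $n$, and a closed rectangle $W$ in the interior of $F([0,1]^S)$ such that $X=F^{-1}(W)$ is admissible and:*

*(a) $C$ is smaller at the center of $W$ than anywhere on its boundary;*

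*(b) throughout $W$, $\lambda\in(1/4,3/4)$ and two values of $\ell$ differ by an amount in $(0,\eta]$;*

*(c) throughout $W$, $|M'_\lambda/M_\lambda-1|\le\eta$.*

### 6.2 Optimal Reports

The next lemma holds whatever the signs of the $c_\theta$.

**Lemma 5.** *For the rings of Lemma 4 and all large $R$, some $x\in X$ and some symmetric best response $\psi$ satisfy (1).*

*Proof.* By Sard's theorem, $C$ has a regular value between its value at the center of $W$ and its minimum on the boundary. A component of that level set is a smooth Jordan curve $\Gamma$ inside $W$. Let $\Omega$ be the closed region it bounds.

Choose $\iota\in\{1,-1\}$ so that $\iota\nabla C$ points outward along $\Gamma$. Since $\Omega$ is homeomorphic to a square, Tietze's theorem gives a continuous retraction $r:W\to\Omega$ that equals the nearest-point projection near $\Omega$.

Let $g^0=\sum_{\theta\ne\alpha,\beta}G_\theta p_\theta$. For $w\in W$, consider the linear program
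$$\max\{g^0\cdot x' : x'\in[0,1]^S,\ F(x')=r(w)\}. \tag{3}$$
Its primal–dual solutions are the pairs $(x',\xi)$ for which $F(x')=r(w)$ and $x'$ maximizes $(g^0-\xi_1p_\alpha-\xi_2p_\beta)\cdot x'$ on the cube. They form a nonempty convex set with closed graph.

Let $d>0$ be the distance from $W$ to the boundary of $F([0,1]^S)$. If $\xi\ne0$, compare $x'$ with a test whose image is $r(w)-d\xi/|\xi|$. This gives
$$|\xi|\le\|g^0\|_1/d. \tag{4}$$
We may therefore confine $\xi$ to a compact ball. Define the continuous function
$$Z(x,\xi,\psi)=\left(\frac{G_\alpha+\xi_1}{c_\alpha},\ \frac{G_\beta+\xi_2}{c_\beta}\right).$$

For small $t>0$, consider the correspondence that replaces

- $w$ by $r(w)-\iota tZ$, which lies in $W$;
- $(x,\xi)$ by the primal–dual solutions of (3);
- $\psi$ by the symmetric best responses to $x$.

Kakutani's theorem gives a fixed point. At that point $F(x)=r(w)$, so $x\in X$. Lemma 2(a) and (4) give $\xi=o(\varepsilon_R)$.

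Suppose $w\notin\Omega$. Since $t$ is small, $r(w)$ is the point of $\Gamma$ nearest to $w$. Thus $-\iota Z$ is an outward normal there, and $Z\cdot\nabla C<0$. But Lemma 2(a) gives
$$Z\cdot\nabla C=\frac{q_\alpha e_\alpha(\partial_1C)^2}{(1-\lambda)B}+\frac{q_\beta e_\beta(\partial_2C)^2}{\lambda B}+o(\varepsilon_R),$$
which is positive on $\Gamma$ for large $R$.

Hence $w\in\Omega$ and $Z=0$. It follows that $g=g^0-\xi_1p_\alpha-\xi_2p_\beta$, so (1) holds. ∎

### 6.3 Other Deviations

It remains to keep each sender from using a message that is not assigned to him. We choose trembles under which the receiver reads such a ballot as a bounded amount of evidence for $\beta$.

*Proof of Theorem 1.* Let $z=\log(p_\beta(s^*)/p_\alpha(s^*))>0$. Fix $\eta$ small relative to $z$, and take the rings of Lemma 4. Next fix a large integer $L$, and set
$$R=\left\lfloor\frac{\min\{N,K\}-1}{n(D+2L)}\right\rfloor.$$
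We may assume $R$ is large. For bounded $R$, a babbling equilibrium satisfies the bound once $A$ is large enough.

**Strategies.** Form $R$ rings. Their members play $x$ from Lemma 5, and the receiver plays $\psi$ on the path. All other senders are *reserves*, each of whom sends a fixed message.

Give each group an *outgoing line* of $L$ new messages. Give each ring message an *incoming line* of $L$ new messages. Station one reserve at each message of each line, and station any remaining reserves at one further message.

**Beliefs.** Introduce the following trembles, made only after signal $s^*$.

1. With probability $\epsilon^N$, a group member sends the first message of his group's outgoing line.
2. With probability $\epsilon$, a reserve on a line sends the next message, if there is one. The last reserve on the incoming line of a ring message $v$ sends $v$.
3. With probability $\epsilon$ each, a reserve sends any non-ring message other than the noninitial messages of incoming lines. Reserves at nonfinal positions of outgoing lines do not make these trembles.

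Give all other unused moves probability $\epsilon^{2N}$. Take the limiting beliefs as $\epsilon\to0$, and let the receiver best respond to them off the path.

Consider an off-path tally caused by one deviator. It can be explained by a chain of at most $2L+1$ listed trembles, each sender moving to the message vacated by the next. If the deviator is a reserve, no tremble of type 1 is needed. If he is a group member, exactly one is needed, and it must come from his ring.

The most likely explanations minimize first the number of type 1 trembles and then the number of others. They therefore share the same total number $m$ of trembles, with $1\le m\le2L+1$. They leave untouched every ring that the deviator neither left nor entered.

The posterior is thus the likelihood of the untouched rings multiplied by the weights
$$\omega_\theta=q_\theta\,p_\theta(s^*)^m\,b_\theta. \tag{5}$$
Here $b_\theta$ is a sum of products of at most $2nD$ factors $f_\theta$ or $1-f_\theta$, with positive coefficients independent of $\theta$. The ratios $b_\theta/b_{\theta'}$ are bounded independently of $L$ and $R$. If the deviation goes undetected, (5) holds with $m=0$.

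We will use one observation repeatedly. Suppose a line shows exactly one ballot at each message. If it is outgoing and a group member entered it, each of its reserves must have moved on in turn. If it is incoming and its last reserve left, each vacancy after the first position must have been filled by the preceding reserve. In either case $m\ge L$.

**Classifying deviations.** Deviations to unassigned messages are of three kinds.

*(i) A reserve sends a non-ring message, or sends the ring message at the end of his own incoming line.* The receiver recovers all $R$ ring tallies. In the second case this holds because the explanation along his own line uses at most $L$ trembles, while entry at another message uses more. Her prior weights become $q_\theta p_\theta(s^*)^m$.

*(ii) A group member sends a message on his own group's line.* The explanation along that line uses at most $L$ trembles, and a departure from another group uses more. The receiver therefore correctly identifies the group that lost a member. Her prior weights again become $q_\theta p_\theta(s^*)^m$.

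*(iii) Any other deviation.* We claim that, in state $\alpha$, $m\ge L$ with probability at least $(f_\alpha(1-f_\alpha))^D$.

If the deviator sends a ring message $v$, consider the event that all $2D$ senders assigned to $v$ use it. Then $v$ has $2D+1$ ballots, which requires entry from its incoming line. So $m\ge L$.

Otherwise a member of some group $i$ sends a non-ring message outside his own line. Then $m\ge L$ unless that message lies on the line of a group $i'\ne i$ in his ring and the departure is attributed to $i'$. Since $n\ge3$, group $i'$ has a message that group $i$ does not use. If that message receives $2D$ ballots, such an attribution is impossible. This proves the claim.

**Deviations of kind (iii) are unprofitable.** Condition on the touched rings, and apply Lemma 2(b) to the others with the weights (5). We have $\kappa\le\text{const}-mz$. Hence
$$e_\alpha\ge A_1e^{Lz/4}\varepsilon_R,\qquad e_\beta\le A_2\varepsilon_R,$$
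with $A_1,A_2>0$ independent of $L$. Other errors are $o(\varepsilon_R)$. Without the deviation, all errors are $O(\varepsilon_R)$, with a constant independent of $L$. Since $c_\alpha>0$, the deviation is unprofitable after every signal once $L$ is large.

**Deviations of kinds (i) and (ii) are unprofitable.** Suppose first that $c_\beta<0$. By Lemma 2(b), a deviation of kind (i) multiplies $e_\alpha$ by $e^{\lambda mz}$ and $e_\beta$ by $e^{-(1-\lambda)mz}$, up to factors $1+O(\eta)+o(1)$.

For kind (ii), apply the lemma to the $R-1$ intact rings and average over the short one. Since $\varepsilon_{R-1}\sim\varepsilon_R/M_\lambda$, both multipliers acquire the further factor $M'_\lambda/M_\lambda=1+O(\eta)$.

Recall that $m\ge1$, $\lambda\in(1/4,3/4)$, and $\eta$ is small relative to $z$. So $e_\alpha$ rises and $e_\beta$ falls, each by an amount of order $\varepsilon_R$. Because $c_\alpha>0>c_\beta$, both changes hurt the sender, and they dominate the effects in other states. Together with Lemma 5, this shows that the profile is a sequential equilibrium.

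If $c_\beta>0$, multiply every off-path belief by $p_\theta(s^*)^L$ and renormalize. This replaces $m$ by $m+L$ off the path. The argument for kind (iii) then covers all three kinds, and we have a perfect Bayesian equilibrium.

In both cases Lemma 2(a) gives the error bound. ∎

**Remark 1.** The binary policy choice is inessential when there are two opposed agreement states. Suppose there are finitely many policies and the receiver has a unique optimum in each state. Call two states opposed if their optima differ. Let $(\alpha,\beta)$ be a regular pair in which her optimum is also the senders' unique optimum. Then Theorem 2 and the first assertion of Theorem 1 still hold. In Lemma 2, the errors in $\alpha$ and $\beta$ have separate thresholds, each differing from $\kappa$ by a constant. The product $c_\theta e_\theta$ becomes the senders' expected loss, which in those two states is within constant factors of $e_\theta$. The remaining arguments are unchanged.

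## 7 Concluding Remarks

Conflict that survives full information does not by itself prevent an informal election from aggregating information. One anonymous ballot per sender can give the receiver the outcome she would obtain from a committed mediator.

These are existence results. They require senders to coordinate on distinct roles, and we have not tried to make the constants small. Theorem 1 relies on off-path beliefs, as do the fully revealing equilibria criticized by Battaglini (2002). Theorem 2 does not.

Three questions remain open: whether a single tally can aggregate information in Chen's model with a fixed number of messages, whether the last agreement state can be dispensed with, and whether anonymity can reach the rest of Chen's mediated Pareto frontier.

## Appendix: Omitted Proofs

### A.1 Proof of Lemma 1

(a) Fix an opposed pair. The set of balanced tests is upper hemicontinuous in $(p_\theta)$, so regularity is an open condition.

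Outside a null set, the ratios $p_\beta(s)/p_\alpha(s)$ are distinct. By the Neyman–Pearson lemma, the balanced test is then unique and nonconstant. Both it and $s^*$ depend only on $p_\alpha$ and $p_\beta$. Each equality excluded by isolation involves a third state $\theta$. Given the other distributions, it confines $p_\theta$ to at most two proper hyperplane sections of the simplex. Fubini's theorem finishes the proof.

(b) Balanced tests and the indicator of $s^*$ are monotone and nonconstant. Their expectations are therefore strictly monotone in the state. States strictly between the two members of the pair are closer to the midpoint than the pair is, and they share the extreme state's policy. States beyond the pair are farther from the midpoint, and they have the other policy. So no other opposed states are equidistant. ∎

### A.2 Proof of Lemma 2

**Reduction to two states.** Let $\mathcal L_\theta$ be the likelihood of the $R$ tallies, and put $\Lambda=\log(\mathcal L_\beta/\mathcal L_\alpha)$. For a pair in $\mathcal P$, Markov's inequality and (2) give
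$$\mathbb P_\theta(\mathcal L_{\theta'}\ge\mathcal L_\theta/R)\le\sqrt R\,e^{-2RC}=o(\varepsilon_R).$$
Outside these events, the receiver is correct in every state other than $\alpha$ and $\beta$. In those two states she chooses $\beta$'s policy if $\Lambda>\kappa+o(1)$, and $\alpha$'s policy if $\Lambda<\kappa-o(1)$.

**Tail probabilities.** We follow the method of Bahadur and Ranga Rao (1960). Under $\gamma^{\otimes R}$, $\Lambda$ has mean zero and variance $R\varsigma^2$.

Esseen's smoothing inequality (Feller, 1971, Sections XVI.3–4) bounds the uniform distance between the distribution function of $\Lambda$ and its one-term Edgeworth approximation by
$$\frac1\pi\int_{-T}^T\frac{|\varphi(t)-\tilde\varphi(t)|}{|t|}\,dt+\frac{24\,\bar d}{\pi T}.$$
Here $\varphi,\tilde\varphi$ are their Fourier–Stieltjes transforms, and $\bar d=(1+o(1))/(\varsigma\sqrt{2\pi R})$ bounds the density of the approximation.

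Take $T=\pi/\eta$. The gap assumption gives $|\mathbb E_\gamma e^{it\ell}|<1$ for $0<|t|\le T$. The integral is then $o(R^{-1/2})$, by Taylor expansion near zero and exponential decay elsewhere. Compactness makes this uniform on $X$. Consequently, for bounded $u$ and bounded $t\ge0$,
$$\mathbb P_\gamma(u\le\Lambda\le u+t)=\frac{t+O(\eta)+o(1)}{\varsigma\sqrt{2\pi R}}. \tag{6}$$
For arbitrary $t\ge0$, the left side is $O((1+t)/\sqrt R)$.

A change of measure gives
$$\mathbb P_\alpha(\Lambda\ge u)=e^{-RC-\lambda u}\int_0^\infty\lambda e^{-\lambda t}\,\mathbb P_\gamma(u\le\Lambda\le u+t)\,dt.$$
This and its counterpart for $\beta$ prove (b).

The gap assumption always holds for some $\eta$. Using (6) with large fixed $t$ for the lower bound, we also obtain the claims about errors in (a).

**Influence.** Let $\bar S_\theta$ be the average over blocks of $\partial_f\log P_f(y)$ at $f=f_\theta$. It is uniformly bounded.

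With $\psi$ fixed, the derivative of $e_\theta$ in $f$ equals $R\,\mathbb E_\theta[\bar S_\theta;\text{error}]$. It also equals the sum of the $RB$ identical individual influences. Hence
$$G_\theta=-q_\theta c_\theta B^{-1}\mathbb E_\theta[\bar S_\theta;\text{error}],$$
which is $o(\varepsilon_R)$ for $\theta\ne\alpha,\beta$.

On $\{\Lambda\ge\kappa-1\}$, the density of $\mathbb P_\alpha$ with respect to $\mathbb P_\gamma$ is $O(e^{-RC})$. By Hoeffding's inequality, the part of the error event where $|\bar S_\alpha-\mathbb E_\gamma\bar S_\alpha|>R^{-1/4}$ has probability $o(\varepsilon_R)$. The same argument applies to $\beta$.

Finally, the envelope theorem gives $\partial_1C=-(1-\lambda)\mathbb E_\gamma\bar S_\alpha$ and $\partial_2C=-\lambda\mathbb E_\gamma\bar S_\beta$. This proves (a). ∎

### A.3 Proof of Lemma 3

**Part (a).** The generating polynomial of the tally is $\prod_i(\sigma z_i+(1-\sigma)\bar z)$, where $\bar z$ is the average of the variables. For $k\ge3$, its normalized linear factors determine $\sigma$. Hence $P_f\ne P_{f'}$.

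Now replace each ballot independently by a uniform one with probability $\epsilon$. This multiplies both $\sigma$ and $\sigma'$ by $1-\epsilon$. To first order it acts on tallies through irreducible transition rates $\rho(y,y')$. With $\ell=\log(P_{f'}/P_f)$, the derivative of $M_\lambda$ at $\epsilon=0$ is
$$\sum_{y\ne y'}\rho(y,y')\Big[(1-\lambda)P_f(y)e^{\lambda\ell(y')}+\lambda P_{f'}(y)e^{-(1-\lambda)\ell(y')}-P_f(y)^{1-\lambda}P_{f'}(y)^\lambda\Big].$$
By the weighted arithmetic–geometric mean inequality, each bracket is nonnegative, and it is positive when $\ell(y)\ne\ell(y')$. Since $\ell$ is nonconstant, the sum is positive. The envelope theorem gives (a).

**Part (b), two states.** Take $k=3$. Define $\tau_-$ by $f_\beta=1/3$ and $\tau_+$ by $f_\alpha=1/3$. Cutoff tests have $f_\alpha<f_\beta$, so $\tau_-<\tau_+$, and condition (2) is vacuous.

The derivative of $P_f$ vanishes at $\sigma=0$. Hence $\partial_2C=0$ at $\tau_-$ and $\partial_1C=0$ at $\tau_+$. Part (a) supplies the other two signs.

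**Part (b), more states.** Let $k\to\infty$, with $u=k\sigma$ in a compact subset of $(-1,\infty)$. Expectations and $L^2$ norms refer to independent uniform ballots $m_1,\dots,m_k$.

Put $\phi(i,j)=k\mathbf 1\{i=j\}-1$, and let $\pi$ be a uniform permutation. The likelihood ratio of the tally against $\sigma=0$ is
$$Q_u=\mathbb E_\pi\prod_j\big(1+\sigma\phi(m_j,\pi(j))\big)=\sum_r\sigma^rH_r,$$
where
$$H_0=1,\qquad H_1=0,\qquad H_2=-\frac1{k-1}\sum_{i<j}\phi(m_i,m_j).$$

We need three estimates.

First, $Q_u$ is bounded above and away from zero, uniformly in $k$. For fixed ballots, the number of $j$ with $m_j=\pi(j)$ has mean one, and its $r$th binomial moment is at most $1/r!$. Jensen's inequality gives the lower bound, and expanding the product gives the upper bound.

Second, the identity $\mathbb E[\phi(m,i)\phi(m,j)]=\phi(i,j)$ shows that $\mathbb E[Q_uQ_{u'}]$ depends only on $t=\sigma\sigma'$. So the $H_r$ are orthogonal. Counting sets of fixed points of $\pi$ gives, for $0\le t=O(k^{-2})$,
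$$\sum_r\|H_r\|^2t^r=\sum_{r\le k}(1-t)^{k-r}\frac{(kt)^r}{r!}\le(1-t)^ke^{kt/(1-t)}=1+\frac{kt^2}2+O(k^{-5}).$$
Since $\|H_2\|^2=k/2$, the function $H=H_2/k^2$ has $\|H\|^2=1/(2k^3)$. Therefore, in $L^2$,
$$Q_u=1+u^2H+o(\|H\|),\qquad\partial_uQ_u=2uH+o(\|H\|).$$
The derivative estimate follows by applying the same bound on a larger range of $|u|$.

Third, $\mathbb EH^4=O(\|H\|^4)$. To see this, expand $H_2^4$ over multigraphs with four edges. A term vanishes if some vertex has degree one, so at most two components remain. A shape with $V$ vertices and $c$ components occurs $O(k^V)$ times. Bounding along a spanning forest, each occurrence contributes $O(k^{c-V})$. Thus $\mathbb EH_2^4=O(k^2)$.

These estimates show that $(Q_u-1)^2/\|H\|^2$ is uniformly integrable, while $Q_u-1$ is bounded and tends to zero in probability. Hence $\|(Q_u-1)^2\|=o(\|H\|)$. Taylor expansion now gives, uniformly in $\lambda\in(0,1)$,
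$$1-M_\lambda=\tfrac12\lambda(1-\lambda)\|H\|^2\big((u'^2-u^2)^2+o(1)\big),$$
$$\partial_uM_\lambda=(1-\lambda)\,\mathbb E\big[\partial_uQ_u\,(Q_{u'}/Q_u)^\lambda\big]=\lambda(1-\lambda)\|H\|^2\big(2u(u'^2-u^2)+o(1)\big),$$
and the symmetric formula for $\partial_{u'}M_\lambda$.

Let $t_0=2/(p_\alpha(s^*)+p_\beta(s^*))$ and $\tau_\pm=(t_0\pm\delta)/k$. On this interval,
$$u_\theta=k\tau\,p_\theta(s^*)-1+o(1).$$
For small $\delta$ and large $k$, we have $u_\alpha<0<u_\beta$ and $u_\beta^2-u_\alpha^2=O(\delta)$. By regularity, $|u_\theta^2-u_{\theta'}^2|$ is bounded below on $\mathcal P$, independently of $\delta$. The first formula therefore gives (2).

By the derivative formulas, both partial derivatives of $C$ have the sign of $u_\alpha+u_\beta$ at each endpoint. That sign is negative at $\tau_-$ and positive at $\tau_+$. ∎

### A.4 Proof of Lemma 4

**Choice of the rectangle.** The balanced tests are exactly those with $F(x)=(f_0,1-f_0)$, for a certain $f_0\in(0,1/2)$. By regularity and compactness, this point has a neighborhood $\mathcal N$ such that, on $F^{-1}(\mathcal N)$:

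- every $f_\theta$ is bounded away from $0$ and $1$;
- $|f_\theta(1-f_\theta)-f_{\theta'}(1-f_{\theta'})|$ is bounded away from zero for every pair in $\mathcal P$.

Fix $f_1\in(f_0,1/2)$ with $(f_1,1-f_1)$ in the interior of $\mathcal N$. This point is interior to the convex set $F([0,1]^S)$, because $(1/2,1/2)$ is.

Put $v=f_1(1-f_1)$, $\Delta=1-2f_1$, $\nu=\sqrt{Dv}$, and $J=\lfloor D\Delta\rfloor$. Let $W$ consist of the points $(f,f')$ with
$$D(f'-f)=J+a,\qquad f+f'-1=\frac{bv}{\Delta\nu},\qquad |a|,|b|\le\tfrac14.$$
As $D\to\infty$, $W$ shrinks to $(f_1,1-f_1)$.

**Reduction to one group.** Let $\mu_f$ be the mass function of $\operatorname{Bin}(D,f)$, and define
$$h_j(\lambda)=\sum_t\mu_f(t)^{1-\lambda}\mu_{f'}(t+j)^\lambda.$$
A ring's tally is a coset of $\mathbb Z(1,\dots,1)$ in $\mathbb Z^n$. Apply Hölder's inequality within each coset for a lower bound, and subadditivity of fractional powers for an upper bound. This gives
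$$h_J(\lambda)^n\le M_\lambda\le\sum_{|j|\le D}h_j(\lambda)^n. \tag{7}$$

**Estimating $h_j$.** For $(f,f')\in W$, the two laws in $h_j$ have mean gap $d_j=J+a-j$. Their variances satisfy $V=\nu^2+O(\nu)$ and $V'-V=-b\nu+O(1/\nu)$.

For $u=t-Df$ with $|u|\le2\nu\log D$, Stirling's formula gives
$$\log\mu_f(t)=-\tfrac12\log(2\pi V)-\frac{u^2}{2V}+(1-2f)\Big(\frac{u^3}{6V^2}-\frac u{2V}\Big)+O\Big(\frac{\log^4D}{D}\Big).$$
Hence, if $|d_j|\le2$ and $\zeta=u/\nu$ satisfies $|\zeta|\le\log D$,
$$\log\frac{\mu_{f'}(t+j)}{\mu_f(t)}=\frac1\nu\Big[d_j\zeta-\frac b2(\zeta^2-1)-\frac\Delta3(\zeta^3-3\zeta)\Big]+O\Big(\frac{\log^4D}{D}\Big).$$
By Hoeffding's inequality, both laws put mass $o(1/D)$ outside this range.

Write $1-h_j=\sum_t[(1-\lambda)\mu+\lambda\mu'-\mu^{1-\lambda}\mu'^{\lambda}]$ for these two laws, and expand to second order. The moments of $\zeta$ converge to those of a standard normal, under which the three polynomials above are orthogonal. Thus, uniformly on $W$ and for $\lambda\in[1/4,3/4]$,
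$$\frac{2\nu^2}{\lambda(1-\lambda)}\big(1-h_j(\lambda)\big)=d_j^2+\frac{b^2}2+\frac{2\Delta^2}3+o(1). \tag{8}$$

For $|d_j|\ge2$, apply the Cauchy–Schwarz inequality to the difference of the means, centering $t$ at their midpoint:
$$d_j^2\le4\big(1-h_j(\tfrac12)\big)\big(V+V'+d_j^2/2\big).$$
Concavity gives $1-h_j(\lambda)\ge2\lambda(1-\lambda)(1-h_j(1/2))$. So for these $j$ the left side of (8) is at least $2+o(1)$.

For $j=J$, the right side of (8) is below $1$. Moreover $|d_J|\le1/4$, while $|d_j|\ge3/4$ for $j\ne J$. Hence, for large $D$, $h_J$ strictly exceeds every other $h_j$ on the compact set $W\times[1/4,3/4]$. With $D$ fixed, (7) gives
$$M_\lambda/h_J(\lambda)^n\to1\quad\text{uniformly as }n\to\infty. \tag{9}$$

**The local minimum.** By (8) and (9), $M_{1/2}$ is smaller than both $M_{1/4}$ and $M_{3/4}$. Convexity places the minimizing $\lambda$ in $(1/4,3/4)$. Taking first $D$ and then $n$ large makes $8\nu^2C/n$ uniformly as close as we wish to
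$$a^2+\frac{b^2}2+\frac{2\Delta^2}3.$$
This proves (a). It also shows that $0<C\le n/(8\nu^2)$.

**Admissibility.** For a pair in $\mathcal P$, the ratio of the two binomial variances is bounded away from one. By the Berry–Esseen theorem, their total variation distance is bounded away from zero for large $D$, uniformly over all shifts $j$. So $h_j(1/2)\le\bar h<1$ for that pair, with $\bar h$ independent of $D$ and $j$.

The upper bound in (7) gives
$$M_{1/2}(f_\theta,f_{\theta'})\le(2D+1)\bar h^{\,n}.$$
This is at most $e^{-2C}$ when $D$ and then $n$ are large.

**A small gap in $\ell$.** Consider
$$T^1=(0,D,D-2,D-1,\dots,D-1),\qquad T^2=(0,D-1,\dots,D-1).$$
These vectors have the same sum. The coset of $T^1$ contains one feasible vector. The coset of $T^2$ contains two, and the shifted vector has relative probability $D^{2-n}o^n$, where $o=f/(1-f)$.

With $o'=f'/(1-f')>o$, the two values of $\ell$ differ by
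$$\log\frac{1+D^{2-n}o'^{\,n}}{1+D^{2-n}o^n}.$$
This is positive, and for large $D$ it tends to zero uniformly as $n\to\infty$. That completes (b).

**A missing member.** Define $h'_j$ with $D-1$ trials in place of $D$. As in (7),
$$h'_Jh_J^{n-1}\le M'_\lambda\le\sum_jh'_jh_j^{n-1}.$$
Hence $M'_\lambda/M_\lambda\to h'_J/h_J$ uniformly as $n\to\infty$.

By (8), $h_J\to1$ as $D\to\infty$. Removing one trial changes each binomial law by $o(1)$ in total variation, so $h'_J\to1$ as well. This proves (c). ∎
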